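\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weyl's law for operator-valued $\Psi$DOs]{An elementary proof of Weyl's law for operator-valued pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Weyl law of McDonald, Xiong and Zhang for $TM_f$, where $T$ is a classical pseudo-differential operator of order $-m<0$ on $\R$ with symbol in a semifinite von Neumann algebra $(\M,\tau)$, and $f\in C_c(\R;L_{d/m}(\M)\cap\M)$. The proof rests on a rescaling and Taylor's formula. It needs no symbolic calculus, complex powers, $\zeta$-functions or Tauberian theorems. We obtain:
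(i) the law as originally stated for $m<d/2$, and for every $m>0$ if $\tau$ is finite or $T=TM_f$;
(ii) a counterexample to the unrestricted statement for each $m\ge d/2$;
(iii) hypotheses on $f$ that restore the law in that range, and are close to necessary when $m>d/2$.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Pseudo-differential operators}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. A symbol $\sigma:\R\times\R\to\M$ determines the pseudo-differential operator ($\Psi$DO)
\[
\Op(\sigma)u(x)=\int_{\R}e^{ix\cdot\xi}\sigma(x,\xi)\hat u(\xi)\,\bar d\xi,\qquad \bar d\xi=(2\pi)^{-d}d\xi,
\]
acting on $\cH=L_2(\R;L_2(\M))$. Systems and random operators are both of this form. An operator of negative order belongs to $\B=B(L_2(\R))\overline\otimes\M$, and its size is described by the singular value function $\mu(t,\cdot)$ of the trace $\Tr=\operatorname{tr}\otimes\tau$. Weyl's law gives the leading term of this function as $t\to\infty$.

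\subsection{Weyl's law}

For scalar and matrix symbols the law is due to Birman and Solomyak \cite{BS77}, who froze the coefficients on small cubes and allowed symbols of low regularity. Other treatments and extensions include \cite{DR87,FSZ23,LMSZ26}. Ponge has given two proofs on closed manifolds. The first \cite{P23} goes through $\zeta$-functions of elliptic operators. The second \cite{P26} combines the Weyl law for elliptic operators of positive order with a general theorem on spectral triples.

The semifinite case is the main theorem of McDonald, Xiong and Zhang \cite[Theorems 0.4 and 5.15]{MXZ26}, and theirs is the only treatment of it that we know. They build a calculus with parameter, construct complex powers of elliptic operators, continue localized $\zeta$-functions, and apply the noncommutative Tauberian theorem of \cite{MSZ22}. Non-elliptic operators are then reached by approximation. The purpose of this paper is to replace all of this by a direct argument.

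\subsection{Main results}

Throughout, $m>0$ and $p=d/m$. We write $M_f$ for left multiplication by $f$, and $J=(1-\Delta)^{1/2}$. Functions in $C_c(\R;L_p(\M)\cap\M)$ have compact support and are continuous for both the operator norm and $\|\cdot\|_p$. Our first result is Weyl's law.

\begin{theorem}\label{main}
Let $T\in\mathrm{C}\Psi^{-m}(\R;\M)$ have principal symbol $\sigma_{-m}$, and let $f\in C_c(\R;L_p(\M)\cap\M)$.
\begin{enumerate}[\rm(i)]
\item Suppose that $m<d/2$, or that $f=qf$ for some $\tau$-finite projection $q\in\M$ (which is no restriction if $\tau(1)<\infty$). Then $TM_f\in\cL_{p,\infty}(\B)$ and
\begin{equation}\label{weyl}
\begin{split}
\lim_{t\to\infty}t^{\frac md}\mu(t,TM_f)&=(2\pi)^{-m}\lim_{t\to\infty}t^{\frac md}\mu(t,\sigma_{-m}f)\\
&=d^{-\frac md}(2\pi)^{-m}\Big[\int_{\mathbb S^{d-1}}\int_{\R}\tau\big(|\sigma_{-m}(x,\xi)f(x)|^{\frac dm}\big)\,dx\,d\xi\Big]^{\frac md}.
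\end{split}
\end{equation}
\item For every $m>0$, if $T=TM_f$, then $T\in\cL_{p,\infty}(\B)$ and \eqref{weyl} holds with $T$ and $\sigma_{-m}$ in place of $TM_f$ and $\sigma_{-m}f$.
\end{enumerate}
\end{theorem}

Here $\mu(t,\sigma_{-m}f)$ is computed in $L_\infty(\R\times\R)\overline\otimes\M$ with Lebesgue measure. Part (ii) with $m=d$ is the case that underlies the trace theorem of \cite{MXZ26}.

In \cite{MXZ26}, part (i) is asserted for all $m>0$ with no further condition on $f$. We do not prove it in that generality, because it is false for every $m\ge d/2$. Our second result shows this and supplies replacements.

\begin{theorem}\label{sharp}
Let $m\ge d/2$.
\begin{enumerate}[\rm(i)]
\item For $\M=\ell_\infty$ with the counting trace, there is $f\in C_c(\R;L_p(\M)\cap\M)$ such that $J^{-m}M_f\notin\cL_{p,\infty}(\B)$.
\item For any $\M$, the conclusion of Theorem \ref{main}{\rm(i)} holds if $f(x)f(x)^*\le a^2$ for all $x$ and some $0\le a\in L_p(\M)\cap\M$.
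\item Let $m>d/2$ and $a_f=\big(\int f(x)f(x)^*dx\big)^{1/2}$. The conclusion of Theorem \ref{main}{\rm(i)} holds if $a_f\in L_p(\M)$. It fails for $T=J^{-m}$ if $a_f\notin L_{p,\infty}(\M)$.
\end{enumerate}
\end{theorem}

The gap in \cite{MXZ26} is their Lemma 5.4, which is used when $p\le2$. It bounds $J^{-m}M_f$ in $\cL_{p,\infty}$ in terms of the operator norms $\|f(x)\|$ alone. When $\tau(1)=\infty$, this fails already for $f=\phi\otimes1$ with $0\ne\phi\in C_c(\R)$.

\subsection{Method of proof}

Singular values of size $h^m$ come from frequencies of size $1/h$. We cut off to these frequencies and magnify space by the factor $1/h$ around a point. The operator then converges strongly to a Fourier multiplier, and Plancherel's formula produces the Weyl constant. The discarded high frequencies have small norm. The discarded low frequencies have small rank, up to a negligible error, by Taylor's formula for $e^{-ix\cdot\xi}$. This is the content of Section \ref{sec-finite}. Section \ref{sec-general} completes the proof of Theorem \ref{main}, and Section \ref{sec-examples}, which is not needed for it, proves Theorem \ref{sharp}.

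The individual devices are classical. Proposition \ref{szego} is a limit theorem of the kind proved by moments in \cite{KMS53,Kac54}. The perturbation arguments follow Birman and Solomyak \cite{BS70}, and polynomial approximation of kernels is standard \cite{BS77i}. Tilli \cite{Ti98} uses a similar ``small rank plus small norm'' scheme for matrices. Lemma \ref{cwikel} is Cwikel's argument \cite{Cw77}; operator-valued and semifinite versions are in \cite{Hu02,LSZ20}. The counterexample exploits the mechanism behind weakly coupled bound states in low dimensions \cite{Si76}. The upper bound in Theorem \ref{sharp}(iii) is modelled on the scalar $\ell_p(L_2)$ estimates in \cite[Chapter 4]{Si05}. No result of \cite{MXZ26} is used.

\section{Preliminaries on noncommutative analysis}

This section fixes the notation and restates \eqref{weyl} in terms of distribution functions. The operator norm is $\|\cdot\|$, and $\|f\|_\infty=\sup_x\|f(x)\|$. We put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\N=L_\infty(\R)\overline\otimes\M$, and write $g(D)$ for the Fourier multiplier with symbol $g$. A projection $q\in\M$ is called \emph{finite} if $\tau(q)<\infty$.

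\subsection{Operator-valued $\Psi$DOs}

The class $S^r$ consists of the smooth $\M$-valued functions with $\|\partial_\xi^\alpha\partial_x^\beta\sigma(x,\xi)\|\le C_{\alpha\beta}\langle\xi\rangle^{r-|\alpha|}$. An operator $T=\Op(\sigma)$ is in $\mathrm C\Psi^{-m}(\R;\M)$ if $\sigma\in S^{-m}$ has an asymptotic expansion in terms homogeneous in $\xi$ of degrees $-m,-m-1,\dots$. We need only one consequence of this expansion:
\begin{equation}\label{principal}
h^{-m}\sigma(x,\xi/h)\longrightarrow\sigma_{-m}(x,\xi)\qquad(h\to0),
\end{equation}
uniformly for $x\in\R$ and $\xi$ in compact subsets of $\R\setminus\{0\}$.

The next lemma is well known (see \cite{XX19}). We include a proof for completeness.

\begin{lemma}\label{bounded}
If $a\in S^0$, then $\Op(a)\in\B$.
\end{lemma}

\begin{proof}
Put $a_y^\beta(\xi)=\partial_x^\beta a(y,\xi)$. For a Schwartz function $u$, the vector $\Op(a)u(x)$ is the value of $y\mapsto a_y^0(D)u(x)$ at $y=x$. Sobolev's inequality on the unit ball centered at $x$ gives
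\[
\|\Op(a)u(x)\|_2^2\le C\sum_{|\beta|\le d}\int\|a_y^\beta(D)u(x)\|_2^2\,\langle x-y\rangle^{-2d}\,dy.
\]
Multiplication by $a_y^\beta$, and by its adjoint, is bounded on $H^d(\R;L_2(\M))$ uniformly in $y$. By duality the same holds on $H^{-d}$. Since $a_y^\beta(D)$ commutes with translations, it is therefore uniformly bounded for the weight $\langle x-y\rangle^{-2d}$. Integration in $x$ gives
\[
\|\Op(a)u\|_\cH^2\le C\iint\|u(x)\|_2^2\,\langle x-y\rangle^{-2d}\,dx\,dy=C'\|u\|_\cH^2.
\]
Finally, $\Op(a)$ commutes with $1\otimes\M'$, so it lies in $\B$.
\end{proof}

In particular, every $T=\Op(\sigma)\in\mathrm C\Psi^{-m}(\R;\M)$ factors as
\begin{equation}\label{factor}
T=SJ^{-m},\qquad S=\Op(\sigma\langle\xi\rangle^m)\in\B.
\end{equation}

\subsection{Distribution functions and traces}

In any semifinite algebra, let $n(s,A)$ be the trace of $\chi_{(s,\infty)}(|A|)$. Then $\mu(t,A)=\inf\{s>0:n(s,A)\le t\}$, and $\cL_{p,\infty}$ is defined by the finiteness of $\|A\|_{p,\infty}^p=\sup_{s>0}s^pn(s,A)$. We use the following elementary facts \cite{FK86}:
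\begin{equation}\label{fan}
n(s+t,A+B)\le n(s,A)+n(t,B),\qquad n(s,A)\le s^{-2}\|A\|_2^2.
\end{equation}
Also $\mu(t,XAY)\le\|X\|\,\|Y\|\,\mu(t,A)$, and $AA^*\le BB^*$ implies $n(s,A)\le n(s,B)$. The functional $\|\cdot\|_p^{\min(p,1)}$ is subadditive.

The Hilbert space $\cL_2(\B)$ is the tensor product of the Hilbert--Schmidt class with $L_2(\M)$. It thus consists of the operators $A$ with kernel $K\in L_2(\R\times\R;L_2(\M))$, and left multiplication by $X\in\B$ acts on each column $K(\cdot,y)\in\cH$. Hence
\begin{equation}\label{columns}
\Tr(A^*XA)=\int\big\langle XK(\cdot,y),K(\cdot,y)\big\rangle_\cH\,dy.
\end{equation}
In particular, for scalar $g$,
\begin{equation}\label{HS}
\|g(D)M_f\|_2^2=\|f\|_{L_2(\N)}^2\int|g(\xi)|^2\,\bar d\xi.
\end{equation}

For an $\M$-valued function $b$ on $\R\times\R$, put $\nu(s,b)=\iint n(s,b(x,\xi))\,dx\,\bar d\xi$. The spectral theorem gives $\int_0^\infty n(s,r^{-m}c)\,r^{d-1}dr=d^{-1}s^{-p}\tau(|c|^p)$ for $c\in\M$. So, in polar coordinates,
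\begin{equation}\label{polar}
\nu(s,\sigma_{-m}f)=W(T,f)\,s^{-p},\qquad
W(T,f):=\frac1{d(2\pi)^d}\int_{\mathbb S^{d-1}}\int_{\R}\tau\big(|\sigma_{-m}f|^p\big)\,dx\,d\xi.
\end{equation}
This proves the second equality in \eqref{weyl}. Since $TM_f$ is bounded and $\mu$ is the generalized inverse of $n$, the rest of the conclusion of Theorem \ref{main}(i) follows from
\begin{equation}\label{goal}
\lim_{s\to0}s^p\,n(s,TM_f)=W(T,f).
\end{equation}

\section{Weyl's law for coefficients of $\tau$-finite range}\label{sec-finite}

This section contains the main argument, which is the same for all $m>0$.

\begin{theorem}\label{finite}
Let $T\in\mathrm C\Psi^{-m}(\R;\M)$, and let $f\in C_c(\R;\M)$ satisfy $f=qf$ for a finite projection $q$. Then \eqref{goal} holds.
\end{theorem}

We keep these assumptions throughout the section. Note that $\|f(x)\|_r\le\tau(q)^{1/r}\|f(x)\|$ for all $r>0$.

\subsection{A Szeg\H{o}-type limit theorem}

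For $\psi\in C_c^\infty(\R\setminus\{0\})$ and $0<h\le1$, set
\[
A_h=h^{-m}\,T\,\psi(hD)\,M_f,\qquad b(x,\xi)=\psi(\xi)\,\sigma_{-m}(x,\xi)f(x).
\]

\begin{proposition}\label{szego}
If $F$ is continuous on $[0,\infty)$ and vanishes near $0$, then
\[
\lim_{h\to0}h^d\Tr F(A_h^*A_h)=\iint\tau\big(F(b^*b)\big)\,dx\,\bar d\xi.
\]
\end{proposition}

\begin{proof}
The kernel of $A_h$ is $K_h(x,y)=h^{-d}\kappa_h\big(x,\frac{x-y}h\big)f(y)$, where
\[
\kappa_h(x,z)=\int e^{iz\cdot\xi}\,h^{-m}\sigma(x,\xi/h)\,\psi(\xi)\,\bar d\xi.
\]
On the support of $\psi$, each $\xi$-derivative of $h^{-m}\sigma(x,\xi/h)$ is bounded uniformly in $x$ and $h$. Integration by parts gives
\[
\|\kappa_h(x,z)\|\le w(z):=C\langle z\rangle^{-d-1}.
\]
By \eqref{principal}, $\kappa_h$ converges uniformly to the continuous function $\kappa_0(x,z)=\int e^{iz\cdot\xi}\sigma_{-m}(x,\xi)\psi(\xi)\,\bar d\xi$.

Fix $y$, and let $U$ be the unitary $Uu(z)=h^{d/2}u(y+hz)$. The operator $B_h=UA_hU^*$ has kernel
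\[
L_h(z,z')=\kappa_h(y+hz,z-z')\,f(y+hz').
\]
For $h=0$ this formula defines a convolution operator $B_0$, namely the Fourier multiplier with symbol $b(y,\cdot)$. We have $L_h\to L_0$ pointwise and $\|L_h(z,z')\|\le\|f\|_\infty w(z-z')$. By Young's inequality, $\|B_h\|\le\|f\|_\infty\|w\|_1$. For $u\in\cH$, apply dominated convergence first in $z'$, and then in $z$ with the majorant $\|f\|_\infty\,w*\|u(\cdot)\|_2\in L_2(\R)$. This gives $B_hu\to B_0u$ and $B_h^*u\to B_0^*u$.

Write $F(t)=tG(t)$ with $G$ continuous. Uniform approximation of $G$ by polynomials shows that $G(B_hB_h^*)\to G(B_0B_0^*)$ strongly. Moreover, the columns
\[
v_h:=L_h(\cdot,0)=h^{d/2}\,UK_h(\cdot,y)
\]
satisfy $\|v_h(z)\|_2\le w(z)\|f(y)\|_2$. They converge in $\cH$ to $v_0=L_0(\cdot,0)$, whose Fourier transform is $b(y,\cdot)$. By Plancherel's formula,
\begin{align*}
h^d\big\langle G(A_hA_h^*)K_h(\cdot,y),K_h(\cdot,y)\big\rangle&=\big\langle G(B_hB_h^*)v_h,v_h\big\rangle\\
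&\longrightarrow\int\tau\big(b^*G(bb^*)b\big)(y,\xi)\,\bar d\xi.
\end{align*}
The left side is at most $C\|f(y)\|_2^2$ in absolute value, so we may integrate this limit in $y$. The result follows from \eqref{columns} and the identity $F(A^*A)=A^*G(AA^*)A$.
\end{proof}

\subsection{Removal of the frequency cutoff}

From now on, $\Omega$ is a ball $\{|x|\le R\}$ with $R\ge1$ that contains the support of $f$. We write $\chi_\Omega$ for multiplication by its indicator function, and $\Pi_N=\chi_{\{|\xi|\le N\}}(D)$. The following lemma concerns scalar operators on $L_2(\R)$.

\begin{lemma}\label{taylor}
There is $C=C(d,R)$ such that, for each $N\ge1$, some operator $E_N$ of rank at most $CN^d$ satisfies $\|\Pi_N\chi_\Omega-E_N\|\le Ce^{-N}$. Consequently, if $|g|\le1$ everywhere and $|g(\xi)|\le\eta$ for $|\xi|>N$, then
\[
n\big(\eta+Ce^{-N},\,g(D)\chi_\Omega\big)\le CN^d.
\]
\end{lemma}

\begin{proof}
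Let $\mathcal F$ be the unitary Fourier transform. The kernel of $\mathcal F\Pi_N\chi_\Omega$ is $(2\pi)^{-d/2}e^{-ix\cdot\xi}$, restricted to $|\xi|\le N$ and $x\in\Omega$. Define $\mathcal FE_N$ by replacing the exponential with its Taylor polynomial of degree $\ell-1$, where $\ell=\lceil e^2RN\rceil$. The new kernel is a polynomial in $x$ of degree less than $\ell$, so the rank is at most $\ell^d$. The pointwise error is at most
\begin{equation}\label{remainder}
\frac{(RN)^\ell}{\ell!}\le\Big(\frac{eRN}{\ell}\Big)^\ell\le e^{-2N}.
\end{equation}
Its Hilbert--Schmidt norm is thus at most $CN^{d/2}e^{-2N}\le C'e^{-N}$. The last assertion follows because $\|g(D)\chi_\Omega-g(D)E_N\|\le\eta+Ce^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $X_h=h^{-m}TM_f$ and $W=W(T,f)$. With $s=h^m$, the claim is that $h^dn(1,X_h)\to W$.

Fix $0<\delta<1/2$, and let $0<\eps<1$ be so small that $2\|S\|\,\|f\|_\infty\eps^m\le\delta$. Choose $0\le\psi\le1$ equal to $1$ for $\eps\le|\xi|\le1/\eps$. By \eqref{factor},
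\[
X_h-A_h=h^{-m}S\,\big(g_h(D)\chi_\Omega\otimes q\big)M_f,\qquad g_h(\xi)=\langle\xi\rangle^{-m}(1-\psi(h\xi)).
\]
We have $|g_h|\le1$, and $|g_h(\xi)|\le(\eps h)^m$ for $|\xi|>\eps/h$. Apply Lemma \ref{taylor} with $N=\eps/h$. For small $h$ we have $Ce^{-N}\le(\eps h)^m$, and therefore
\[
n(\delta,X_h-A_h)\le C_1\eps^dh^{-d},\qquad C_1=C\tau(q).
\]
By \eqref{fan},
\[
n(1+\delta,A_h)-C_1\eps^dh^{-d}\le n(1,X_h)\le n(1-\delta,A_h)+C_1\eps^dh^{-d}.
\]
Now use Proposition \ref{szego} with $F(t^2)$ between $\chi_{(1+2\delta,\infty)}(t)$ and $\chi_{(1+\delta,\infty)}(t)$, and then with $F(t^2)$ between $\chi_{(1-\delta,\infty)}(t)$ and $\chi_{(1-2\delta,\infty)}(t)$. We obtain
\[
\nu(1+2\delta,b)-C_1\eps^d\le\liminf_{h\to0}h^dn(1,X_h)\le\limsup_{h\to0}h^dn(1,X_h)\le\nu(1-2\delta,b)+C_1\eps^d.
\]
As $\eps\to0$, dominated convergence and \eqref{polar} give $\nu(s,b)\to Ws^{-p}$ for every $s>0$. Letting $\delta\to0$ finishes the proof.
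\end{proof}

\section{Weyl's law for general coefficients}\label{sec-general}

We now deduce Theorem \ref{main} from Theorem \ref{finite}, by multiplying $f$ on the left by finite projections. In this section $f\in C_c(\R;L_p(\M)\cap\M)$.

\subsection{Approximation by finite projections}

\begin{lemma}\label{projection}
For every $\eps>0$ there is a finite projection $q$ such that $\|(1-q)f(x)\|+\|(1-q)f(x)\|_p<\eps$ for all $x$.
\end{lemma}

\begin{proof}
For a single point $x$, take $q=\chi_{(\delta,\infty)}(|f(x)^*|)$ with $\delta$ small. The inequality then holds near $x$, and it persists when $q$ is enlarged. Cover the support of $f$ by finitely many such neighborhoods and take the supremum of the projections.
\end{proof}

\begin{lemma}\label{approximation}
Suppose that
\begin{equation}\label{tail}
\inf\big\{\|J^{-m}M_{(1-q)f}\|_{p,\infty}: q\text{ a finite projection}\big\}=0.
\end{equation}
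Then \eqref{goal} holds for every $T\in\mathrm C\Psi^{-m}(\R;\M)$.
\end{lemma}

\begin{proof}
The quasi-norm in \eqref{tail} decreases as $q$ increases, since $1\otimes q$ commutes with $J^{-m}$. By \eqref{factor} and Lemma \ref{projection}, there are therefore finite projections $q_j$ with
\[
\eta_j:=\|TM_{(1-q_j)f}\|_{p,\infty}^p\to0,\qquad\sup_x\|(1-q_j)f(x)\|_p\to0.
\]
The second limit implies $W(T,q_jf)\to W(T,f)$. For $0<\delta<1$, \eqref{fan} gives
\[
n\big((1+\delta)s,TM_{q_jf}\big)-\eta_j(\delta s)^{-p}\le n(s,TM_f)\le n\big((1-\delta)s,TM_{q_jf}\big)+\eta_j(\delta s)^{-p}.
\]
Multiply by $s^p$ and let $s\to0$, using Theorem \ref{finite}. Then let $j\to\infty$, and finally $\delta\to0$.
\end{proof}

For $m<d/2$, condition \eqref{tail} is supplied by Cwikel's estimate.

\begin{lemma}\label{cwikel}
If $m<d/2$, then $\|J^{-m}M_f\|_{p,\infty}\le C_{d,m}\|f\|_{L_p(\N)}$.
\end{lemma}

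\begin{proof}
Put $A=J^{-m}M_f$. By homogeneity in $f$, it suffices to show that $n(3,A)\le C\|f\|_{L_p(\N)}^p$. For $j\in\mathbb Z$, let $P_j$ and $Q_j$ be the spectral projections of $J^{-m}$ and $|M_f|$, respectively, for the interval $(2^{j-1},2^j]$. The blocks $A_{jk}=P_jAQ_k$ have norm at most $2^{j+k}$. On a diagonal $j+k=l$ they have orthogonal left supports and orthogonal right supports, so their sum has norm at most $2^l$. Hence $A'=\sum_{l\le0}\sum_{j+k=l}A_{jk}$ has norm at most $2$.

The difference $A-A'$ is the sum of the finitely many nonzero blocks with $j+k>0$, and these are orthogonal in $\cL_2$. They involve only frequencies $|\xi|<2^{k/m}$. With $f_k=f\chi_{(2^{k-1},2^k]}(|f|)$, formula \eqref{HS} and the assumption $2m<d$ give
\[
\|A-A'\|_2^2\le\sum_k\|f_k\|_{L_2(\N)}^2\int_{|\xi|<2^{k/m}}|\xi|^{-2m}\,\bar d\xi=C\sum_k2^{k(p-2)}\|f_k\|_{L_2(\N)}^2\le C'\|f\|_{L_p(\N)}^p.
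\]
By \eqref{fan}, $n(3,A)\le n(1,A-A')\le\|A-A'\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
The case $f=qf$ is Theorem \ref{finite}. If $m<d/2$, then Lemma \ref{cwikel}, applied to $(1-q)f$ with $q$ from Lemma \ref{projection}, gives \eqref{tail}. Now apply Lemma \ref{approximation}.
\end{proof}

\subsection{Operators compactly supported from the right}

When $T=TM_f$, the function $f$ can be exchanged for one of $\tau$-finite range, so no estimate is required.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
By Lemma \ref{projection}, there is a finite projection $q$ such that $r=(1-q)f$ satisfies $\|r\|_\infty\le1/2$. The hypothesis reads $T(1-M_r)=TM_{qf}$. Hence
\[
T=TM_{\tilde f},\qquad\tilde f=qf(1-r)^{-1}\in C_c(\R;\M),\qquad\tilde f=q\tilde f.
\]
Theorem \ref{finite} applies to $\tilde f$, and it remains to check that $\sigma_{-m}\tilde f=\sigma_{-m}$.

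Let $e$ be a finite projection and $\phi\in C_c(\R)$. The function $f'=\phi(1-\tilde f)e$ satisfies $f'=(q\vee e)f'$ and $TM_{f'}=0$. By Theorem \ref{finite}, $W(T,f')=0$. By continuity, $\phi\,\sigma_{-m}(1-\tilde f)e$ vanishes identically. Since $\phi$ is arbitrary and the finite projections increase to $1$, we conclude that $\sigma_{-m}(1-\tilde f)=0$.
\end{proof}

\section{Examples and sharpness for $m\ge d/2$}\label{sec-examples}

This section proves Theorem \ref{sharp}. We first construct the counterexample, and then verify \eqref{tail} under each of the two additional hypotheses.

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
Take $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$ and $\hat\phi(0)>0$. By dilation, the scalar operator $N^mJ^{-m}M_{\phi(N\,\cdot)}$ is unitarily equivalent to $(N^{-2}-\Delta)^{-m/2}M_\phi$. Testing the latter on the indicator function of the unit cube, we get
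\[
N^{2m}\|J^{-m}M_{\phi(N\,\cdot)}\|^2\ge\int(N^{-2}+|\xi|^2)^{-m}|\hat\phi(\xi)|^2\,\bar d\xi.
\]
Since $2m\ge d$, the right side tends to infinity with $N$. Choose integers $N_j$, $j\ge1$, such that $\|J^{-m}M_{\phi(N_j\,\cdot)}\|\ge4^jN_j^{-m}$.

Index the coordinates of $\ell_\infty$ by the pairs $(j,k)$ with $j\ge1$ and $k\in\{0,\dots,N_j-1\}^d$. Define $f$ by
\[
f_{j,k}(x)=2^{-j}\phi(N_jx-k).
\]
For given $x$ and $j$, at most one of these coordinates is nonzero. So the truncations of $f$ to $j\le j_0$ converge uniformly in $\ell_p$ and in $\ell_\infty$. As $f$ is supported in $[0,1]^d$, it belongs to $C_c(\R;\ell_p\cap\ell_\infty)$.

The operator $J^{-m}M_f$ is the direct sum of the operators $J^{-m}M_{f_{j,k}}$. For each $j$, there are $N_j^d$ summands of norm at least $2^jN_j^{-m}$. With $s_j=2^{j-1}N_j^{-m}$, it follows that
\[
s_j^p\,n(s_j,J^{-m}M_f)\ge s_j^pN_j^d=2^{(j-1)p}\longrightarrow\infty.\qedhere
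\]
\end{proof}

Since $J^{-m}$ is classical of order $-m$, both the membership in $\cL_{p,\infty}$ and the formula \eqref{weyl} fail in this example.

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
Lemma \ref{taylor}, with $g=\langle\xi\rangle^{-m}$ and $\eta=N^{-m}$, shows that the scalar operator $J^{-m}\chi_\Omega$ satisfies $n(s,J^{-m}\chi_\Omega)\le Cs^{-p}$ for all $s>0$. Let $q=\chi_{(\delta,\infty)}(a)$ and $a'=(1-q)a$. For $A=J^{-m}M_{(1-q)f}$ and $B=J^{-m}\chi_\Omega\otimes a'$, the hypothesis gives $AA^*\le BB^*$. By the spectral theorem for $a'$,
\[
n(s,A)\le n(s,B)\le Cs^{-p}\|a'\|_p^p.
\]
As $\delta\to0$ we have $\|a'\|_p\to0$. So \eqref{tail} holds and Lemma \ref{approximation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(iii)}]
We shall prove that
\begin{equation}\label{twosided}
c\,\|a_f\|_{p,\infty}\le\|J^{-m}M_f\|_{p,\infty}\le C\|a_f\|_p,
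\end{equation}
with positive constants depending only on $d$, $m$ and $\Omega$. The lower bound gives the negative assertion. If $a_f\in L_p(\M)$ and $q=\chi_{(\delta,\infty)}(a_f)$, then $a_{(1-q)f}=(1-q)a_f$ tends to $0$ in $L_p(\M)$ as $\delta\to0$. So the upper bound gives \eqref{tail}, and with it the positive assertion.

For the lower bound, take $u\in C_c^\infty(\R)$ equal to $1$ on $\Omega$. Let $V=\langle\,\cdot\,,J^mu\rangle\,\omega$, where $\omega\in L_2(\R)$ is a unit vector. Then $A=(V\otimes1)J^{-m}M_f$ satisfies $AA^*=P_\omega\otimes a_f^2$, with $P_\omega$ the projection onto $\omega$. Hence $\mu(t,a_f)\le\|V\|\,\mu(t,J^{-m}M_f)$.

For the upper bound, by homogeneity it suffices to estimate $n(2,J^{-m}M_f)$. For $k\in\mathbb Z$, put $r_k=\chi_{(2^{k-1},2^k]}(a_f)$ and $N_k=2^{k/m}$. Then $f=\sum_kr_kf$ and $\|r_kf\|_{L_2(\N)}^2\le4^k\tau(r_k)$. With $E_N$ from Lemma \ref{taylor}, the finite sum
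\[
Z=\sum_{k\ge0}(J^{-m}E_{N_k}\otimes r_k)M_f
\]
has a range projection of trace at most $C\sum_k2^{kp}\tau(r_k)$. The component $Y_k=(1\otimes r_k)(J^{-m}M_f-Z)$ equals $J^{-m}M_{r_kf}$ for $k<0$, while for $k\ge0$
\[
Y_k=J^{-m}(1-\Pi_{N_k})M_{r_kf}+J^{-m}(\Pi_{N_k}\chi_\Omega-E_{N_k})M_{r_kf}.
\]
Since $2m>d$, formula \eqref{HS} and the pointwise bound \eqref{remainder} give, in both cases,
\[
\|Y_k\|_2^2\le CN_k^{d-2m}\|r_kf\|_{L_2(\N)}^2\le C2^{kp}\tau(r_k).
\]
The $Y_k$ are orthogonal in $\cL_2$, so \eqref{fan} yields
\[
n(2,J^{-m}M_f)\le n(1,Z)+\sum_k\|Y_k\|_2^2\le C\sum_k2^{kp}\tau(r_k)\le C'\|a_f\|_p^p.
\]
This proves \eqref{twosided}.
\end{proof}

\end{document}
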